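\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,allcolors=blue}
\renewcommand{\[}{\begin{equation}\begin{aligned}}
\renewcommand{\]}{\end{aligned}\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\wdg{\wedge}
\def\vt{\vartheta}
\def\mE{\mathcal{E}}
\def\mN{\mathcal{N}}
\def\mD{\mathcal{D}}
\def\mY{\mathcal{Y}}
\def\mK{\mathcal{K}}
\def\zb{\bar{\zeta}}
\def\wb{\bar{w}}
\def\xh{\hat{x}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{The Domain of Duality in Einstein's Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which vacuum solutions can be rotated by gravitational electric-magnetic duality. The curvature 2-form itself can be rotated through every angle only in Petrov type N. In the weaker sense realized by Kerr-Taub-NUT we obtain a complete local classification: type I is excluded, type D requires a non-real Weyl scalar, and an infinite-dimensional type II family appears. Finally, two stationary fields with non-zero mass or NUT charge, whose Weyl eigenvalues differ near infinity by a non-trivial constant phase, must both be Kerr-Taub-NUT. No axial symmetry is assumed.
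\end{abstract}

\maketitle

\section{Introduction}

The source-free Maxwell equations do not distinguish electric from magnetic fields. If $F$ solves $dF=d\ast F=0$, then so does
\[
F'=\cos\vt\,F+\sin\vt\,\ast F,
\]
and this rotation turns a point charge into a dyon. Linearized gravity has the same property, with the Weyl tensor in place of $F$ \cite{Penrose,HT}. There the rotation mixes the mass with the NUT charge.

Kol \cite{Kol} proposed that the symmetry survives non-linearly, as a rotation of the curvature 2-form in its tangent space indices, and gave the passage from Kerr to Kerr-Taub-NUT as an example (see also \cite{KolYau}). Monteiro \cite{Monteiro} then showed, from the helicity violation of tree amplitudes, that this cannot be a symmetry of the whole solution space. He retained type D and some type N solutions as a duality-invariant sector. He left open what the largest such sector is, and suggested that it may contain all stationary axisymmetric solutions.

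The answer depends on how the two curvatures are compared. In the following we classify the dual pairs in the literal sense of \cite{Kol}, and in the different sense in which the Kerr example holds. We then show that among isolated stationary fields even the weakest form of duality singles out Kerr-Taub-NUT.

\section{Gravitational Duality}

Let $\theta^a$ be an orthonormal coframe with curvature 2-form $R_{ab}$, and let $\tilde R_{ab}=\frac12\epsilon_{abcd}R^{cd}$. The vacuum equations and the algebraic Bianchi identity,
\[\label{alg}
\tilde R_{ab}\wdg\theta^b=0,\qquad R_{ab}\wdg\theta^b=0,
\]
are preserved by rotations of the pair $(R_{ab},\tilde R_{ab})$. Their content is that the self-dual part $F^i$ of the curvature has the form
\[
F^i=\Psi^{ij}\,\Sigma^j,\qquad i,j=1,2,3.
\]
Here $\Sigma^i$ are the self-dual combinations of $\theta^a\wdg\theta^b$, and the Weyl matrix $\Psi$ is complex, symmetric and traceless. The rotation multiplies $F^i$ by
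\[
c=e^{i\vt}.
\]

The coframe determines the curvature, so a rotated curvature must belong to a second coframe $\theta'^a$, whose existence does not follow from \eqref{alg}. Suppose that the points of two vacuum spacetimes $g$ and $g'$ have been identified. We say that $g'$ is
\begin{itemize}
\item a \emph{strict dual} of $g$ if, in some coframes, $F'^i=cF^i$ as 2-forms;
\item a \emph{frame dual} of $g$ if, in some coframes, $\Psi'=c\Psi$;
\item a \emph{principal dual} of $g$ if it is a frame dual and $v_i\Sigma'^i\propto v_i\Sigma^i$ whenever $v$ spans a one-dimensional eigenspace of $\Psi$.
\end{itemize}
Strict duality is the transformation proposed in \cite{Kol}. Principal duality keeps fixed those bivector directions that the curvature itself singles out, and it is what the Kerr example realizes.

Frame duality alone says little locally. If two Weyl eigenvalues serve as complex coordinates on both spacetimes, and $\Psi'=c\Psi$ at one point, the inverse function theorem supplies the identification. We will therefore impose it on a whole asymptotic region.

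All metrics are smooth, Ricci-flat and non-flat. Local statements hold near each point of a dense open set, so we may take the Petrov type to be constant.

\begin{theorem}\label{strict}
Let $c\neq1$. A metric of type I, II or D has no strict dual. A metric of type III has one for at most one value of $c$, and for none if its rays diverge. A metric of type N has one for every $c$. Hence a full $SO(2)$ orbit of curvature 2-forms exists exactly in type N.
\end{theorem}

In types II and D we have $\det\Psi\neq0$. The same holds in type I, where no eigenvalue can vanish on an open set \cite{Brans}. The three forms $F'^i=cF^i$ then span the self-dual 2-forms of both metrics. This span determines the conformal class \cite{Urbantke}, so $g'$ is conformal to $g$. In vacuum the curvature 2-form equals the Weyl 2-form, which is conformally invariant. Thus $F'=OF$ with $O\in SO(3,\mathbb{C})$. Since the $F^i$ are independent, $O=c\,\mathbf{1}$, and so $c=1$.

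In type N, a constant rotation of the coframe about the ray multiplies $F^i$ by an arbitrary phase, so $g$ is its own strict dual. Type III is treated in appendix \hyperref[appA]{A}.

To state the second result we need a known family of stationary, algebraically special vacuum metrics \cite{RRZ,KerrDebney,Exact}. Fix a real constant $K$ and a complex constant $\mu=m+i\ell\neq0$, and put
\[
P=1+\tfrac12K\zeta\zb,\qquad \omega=i\,d\zeta\wdg d\zb/P^2 .
\]
Let $p(\zeta,\zb)$ be any real solution of
\[\label{peq}
P^2p_{\zeta\zb}+Kp=\ell,
\]
and let $k=du+Ld\zeta+\bar Ld\zb$, with $L=L(\zeta,\zb)$, satisfy $dk=-2p\,\omega$. With $z=q+ip$, the metric is
\[\label{family}
g&=\frac{2|z|^2}{P^2}\left|d\zeta+\frac{iP^2p_{\zb}}{|z|^2}\,k\right|^2-2k\,(dq+\tilde Hk),\\
\tilde H&=\frac K2+\frac{P^2|p_\zeta|^2-mq-\ell p}{|z|^2}.
\]
Its Weyl scalar is $\Psi_2=-\mu/z^3$. It has type D if $(P^2p_\zeta)_\zeta=0$, and type II otherwise.

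\begin{theorem}\label{principal}
Let $\sin\vt\neq0$. A metric has a principal dual at the angle $\vt$ if and only if one of the following holds.
\begin{enumerate}
\item It has type III or N.
\item It has type D and $\Psi_2$ is not real.
\item It has type II, belongs to the family \eqref{family}, and $\ell\,\im(c\mu)>0$.
\end{enumerate}
In the last case the dual is $\kappa^2$ times the metric \eqref{family} with $m$ replaced by $\hat m$, where
\[\label{shift}
\hat m+i\ell=\kappa^2c\,\mu,\qquad \kappa>0 .
\]
\end{theorem}

In type I the three eigenbivectors span the self-dual 2-forms, so again $g'=\Omega^2g$. Conformal invariance of the Weyl tensor gives $c=\Omega^{-2}$, which is impossible. In type N, and in type III with $\Psi_4=0$, a rotation about the ray again makes $g$ its own dual. Types II and D are treated in appendix \hyperref[appB]{B}.

\section{Stationary Fields}

A stationary vacuum metric $g=-f(dt+A)^2+h/f$ is described by the metric $h$ on its orbit space and by its Ernst potential $\mE$, with $\re\mE=f$. We consider solutions near infinity with
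\[
\mE=1-2\mu/r+O(r^{-2}),\qquad \mu=m+i\ell\neq0 .
\]
Define $Z$ and $\mN$ by
\[
\mE=\frac{Z-\mu}{Z+\mu},\qquad \mN=|Z|^2-|\mu|^2 .
\]
With $D$ the connection of $h$ and $G=D^iZD_iZ$, the field equations read
\[\label{ernst}
\mN\,D^2Z&=2\bar ZG,\\
R_{ij}[h]&=2|\mu|^2\,\re(D_iZD_j\bar Z)/\mN^2 .
\]
They do not contain the phase of $\mu$, which is changed by the Ehlers transformation. We call the solution an \emph{end} if it becomes asymptotically flat, in the sense of \cite{BeigSimon}, when $\mu$ is replaced by $|\mu|$. Kerr-Taub-NUT ends are those for which $(h,Z)$ are the data of Kerr, Schwarzschild included. Every end has a rotation vector $\vec a$, defined below, and we write $a=|\vec a|$.

\begin{theorem}\label{rigid}
Let $c\neq1$, and suppose that a map $\varphi$ between the orbit spaces of two ends multiplies the Weyl eigenvalues by $c$.

(a) If $\varphi$ is a homeomorphism between neighborhoods of infinity, and extends to a homeomorphism that includes the spheres of directions at infinity, then both ends are Kerr-Taub-NUT. Moreover, for some $\kappa>0$,
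\[\label{orbit}
\mu'=\kappa^3c\,\mu,\qquad \ell'=\kappa\ell,\qquad a'=\kappa a .
\]
Conversely, Kerr-Taub-NUT ends related by \eqref{orbit} are principal duals.

(b) If both ends are axisymmetric and $a\neq0$, then both are Kerr-Taub-NUT even if $\varphi$ is defined only on an open cone reaching infinity.
\end{theorem}

For $\ell=0$, the relations \eqref{orbit} force $c=-1$. Thus \emph{no} asymptotically flat end has a dual end at an angle that mixes electric and magnetic curvature.

The proof uses two invariants. Let $\lambda_1$ be the Weyl eigenvalue of largest modulus, normalized to $-2m/r^3$ for Schwarzschild, and let $\lambda_2,\lambda_3$ be the other two. Put
\[
S=\Big(\frac{-2\mu}{\lambda_1}\Big)^{1/3},\qquad
J=\frac{4(\lambda_2-\lambda_3)^2}{\lambda_1^2\,S^2},
\]
with the root chosen so that $S/r\to1$. The following lemma is proved in appendix \hyperref[appC]{C}.

\begin{lemma}
Every end has coordinates $x=r\xh$ in which
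\[\label{Sexp}
S=r+\mu+i\,\vec a\cdot\xh+E(\xh)/r+O(r^{-2}),
\]
with $\vec a$ real and $E$ an even polynomial. For Kerr-Taub-NUT, $J=0$. For any other end there is an integer $\nu\geq2$ such that
\[\label{Jexp}
J=r^{-2\nu-2}\left[J_0(\xh)+J_1(\xh)/r+O(r^{-2})\right],
\]
where $J_0$ is an even polynomial that does not vanish identically on the sphere, and $J_1$ is an odd polynomial. In the axisymmetric case $J_0\propto[(1-y^2)P_\nu''(y)]^2$, where $y$ is the cosine of the polar angle and $P_\nu$ is the Legendre polynomial.
\end{lemma}

Since $\lambda_1'=c\lambda_1$, we have $S'^3=(\mu'/c\mu)S^3$. Both $S$ and $S'$ are asymptotically positive, so $\mu'=\kappa^3c\mu$ with $\kappa>0$, and $S'=\kappa S$. We now rescale $g'$ by $\kappa^{-2}$ and use primes for the rescaled end. Then
\[\label{match}
S'\circ\varphi=S,\qquad J'\circ\varphi=J,\qquad \mu'=\kappa^2c\,\mu .
\]
Write $S=q+ip$. If we can show that $\mu'=\mu$, then $c=1$, contrary to assumption.

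Consider part (a). By \eqref{Sexp}, the limiting values of $p$ at infinity fill the interval $[\ell-a,\ell+a]$. Hence $\ell'=\ell$ and $a'=a$, which is \eqref{orbit} before rescaling.

If one end is not Kerr-Taub-NUT, then by the lemma neither is the other, and the decay rate of $J$ gives $\nu'=\nu$. Substituting $r=q-m+O(q^{-1})$ in \eqref{Jexp}, we find
\[\label{Phi}
\Phi&\equiv q^{4\nu+4}|J|^2=\Phi_0(\xh)+\Phi_1(\xh)/q+O(q^{-2}),\\
\Phi_0&=|J_0|^2,\\
\Phi_1&=(4\nu+4)\,m\,\Phi_0+2\re(\bar J_0J_1).
\]
The mass enters $\Phi_1$ through an even term, while the remaining term is odd.

Let $\varphi_\infty$ be the map of the spheres at infinity. From $\Phi'\circ\varphi=\Phi$ we get $\Phi_0'\circ\varphi_\infty=\Phi_0$. These functions therefore have the same maximum $M>0$, and $\varphi_\infty$ maps the set $\mK$ of maximum points of $\Phi_0$ onto the corresponding set $\mK'$.

Follow a ray with direction $\xh\in\mK$. Along it, $q(\Phi-M)\to\Phi_1(\xh)$. At the image points, whose directions $\xh'$ tend to $\varphi_\infty(\xh)$, the bound $\Phi_0'\leq M$ gives
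\[
q(\Phi'-M)\leq\Phi_1'(\xh')+O(q^{-1}).
\]
So $\Phi_1\leq\Phi_1'\circ\varphi_\infty$ on $\mK$. Exchanging the two ends gives equality. Finally, $\mK$ is invariant under $\xh\to-\xh$, so the odd term cancels in the sum
\[
\max_{\mK}\Phi_1+\min_{\mK}\Phi_1=(8\nu+8)\,mM .
\]
The left side is the same for both ends. Hence $m'=m$ and $\mu'=\mu$, a contradiction. The converse is shown in the next section.

For part (b), choose the polar axis along $\vec a$. The limiting values of $p$ in the cone fill an interval, so $a'\neq0$ too. Put $\eta=(p-\ell)/a$. By \eqref{Sexp},
\[
y=\eta-\frac{\im E(\eta)}{a\,q}+O(q^{-2}).
\]
Since $E$ and $J_0$ are even, \eqref{Jexp} becomes
\[\label{cone}
q^{2\nu+2}J=J_0(\eta)\Big[1+\frac{(2\nu+2)m}{q}\Big]+\frac{\tilde J_1(\eta)}{q}+O(q^{-2}),
\]
with $\tilde J_1$ an odd polynomial. If just one end is Kerr-Taub-NUT, then $J_0$ of the other vanishes on an interval, which is impossible.

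If neither is, then $\nu'=\nu$, and the coefficients in \eqref{cone} agree for the two ends as polynomials in $p$. The outermost zeros of $J_0$ lie at $p=\ell\pm a$, so $\ell'=\ell$ and $a'=a$. The even part of the $1/q$ term now gives $m'=m$, again a contradiction.

\section{Example}

Let us return to Kerr-Taub-NUT. In the Plebanski coordinates of \cite{Kol} it has $\Psi_2=-\mu/(q+ip)^3$, and its distinguished eigenbivector is
\[
U=(d\tau-p^2d\sigma)\wdg dq+i\,(d\tau+q^2d\sigma)\wdg dp .
\]
This form contains no parameters, so $\mu\to c\mu$ at fixed coordinates is a principal duality. By Theorem \ref{strict} it is not a strict one.

This duality is also only local. Lorentzian signature requires $|p-\ell|<a$, and the rotation moves $\ell$. The two solutions are compared only on the overlap of two bands of latitude. For Schwarzschild there is no overlap, and indeed Schwarzschild has no frame dual at all when $\sin\vt\neq0$ (see appendix \hyperref[appB]{B}).

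There is, however, a different duality that holds at all latitudes. Kerr-Taub-NUT is the metric \eqref{family} with $K=1$ and $p=\ell+a\cos\theta$. We may change $m$ to $\hat m$ while keeping $\ell$, $a$ and $U$ fixed, and then multiply the metric by $\kappa^2$. With the choice \eqref{shift}, the Weyl scalar becomes
\[
-\frac{\hat m+i\ell}{\kappa^2z^3}=c\,\Psi_2,
\]
and the new parameters are those in \eqref{orbit}. This proves the converse in Theorem \ref{rigid}(a). For $\ell\neq0$, the quantities conserved along the orbit are
\[
\frac{\ell^3}{\sqrt{m^2+\ell^2}},\qquad\frac{a^3}{\sqrt{m^2+\ell^2}} .
\]
The orbit covers an open half of the circle of angles, and it never reaches Kerr.

The same operation acts on every member of \eqref{family} with $\ell\neq0$. For instance, $K=0$ and
\[
p=\ell\,\zeta\zb+\re\chi(\zeta)
\]
solve \eqref{peq} for any holomorphic function $\chi$. The metric has type II wherever $\chi''\neq0$. The dual sector therefore contains an infinite-dimensional family outside type D.

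\section{Discussion}

We have seen that the invariance of \eqref{alg} rarely leads to a second solution. Read literally, the rotation of \cite{Kol} has full orbits only in type N. Read as in the Kerr example, it acts on the sector listed in Theorem \ref{principal}. That sector differs in two ways from the one described in \cite{Monteiro}. It contains type II metrics, and it omits the type D metrics with real $\Psi_2$, such as Schwarzschild and the C-metric. Theorem \ref{rigid} rules out the suggested extension to all stationary axisymmetric solutions, as a map between their far fields.

Some questions remain. We have not decided whether the one exceptional angle of Theorem \ref{strict} occurs. We have also not classified purely local frame duals in type I. That problem includes the conjecture that there are no purely magnetic vacua \cite{Barnes}, since the dual of a static field at $\vt=\pi/2$ would be one.

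We close with earlier work. Penrose \cite{Penrose} already noted that a phase rotation of the Weyl spinor does not in general produce a solution. The obstructions of \cite{DeserSeminara,Monteiro} are perturbative, and do not decide whether a given exact solution has a dual. It is known that a non-degenerate curvature 2-form determines the conformal metric \cite{Urbantke,OT}, and the case $\det\Psi\neq0$ of Theorem \ref{strict} is a short consequence of this. The metrics \eqref{family} and the Kerr-Schild shift of their mass are classical \cite{RRZ,KerrDebney,Exact}. What is new here is that they are dual to one another, and that no other type II metrics have principal duals.

The Ehlers transformation was related to duality in \cite{Alawadhi,Banerjee}. Its exact action on the Weyl tensor was found by Mars \cite{Mars}, and equation \eqref{weyl} below is a three-dimensional form of that law. Theorem \ref{rigid} excludes any other partner as well, and characterizes Kerr-Taub-NUT by its Weyl eigenvalues alone. Its proof rests on the analyticity theorem of Beig and Simon \cite{BeigSimon} and on Simon's characterization of Kerr \cite{Simon}.

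\appendix

\section{Appendix A}\label{appA}

Here we compare two algebraically special metrics and complete the proof of Theorem \ref{strict}. Take a null coframe with $g=2(w\wb-kn)$ and self-dual forms
\[
V=k\wdg w,\quad U=k\wdg n-w\wdg\wb,\quad W=n\wdg\wb .
\]
The self-dual connection $(\alpha,\beta,\gamma)$ is defined by
\[\label{struct}
dk&=(\alpha+\bar\alpha)\wdg k+\gamma\wdg\wb+\bar\gamma\wdg w,\\
dw&=(\alpha-\bar\alpha)\wdg w+\gamma\wdg n+\bar\beta\wdg k,\\
dn&=-(\alpha+\bar\alpha)\wdg n+\beta\wdg w+\bar\beta\wdg\wb .
\]
If $k$ is a repeated principal null direction, the curvature is
\[\label{curv}
R_\gamma&\equiv d\gamma-2\alpha\wdg\gamma=\psi_2V,\\
R_\alpha&\equiv d\alpha-\gamma\wdg\beta=\psi_2U+\psi_3V,\\
R_\beta&\equiv d\beta+2\alpha\wdg\beta=\psi_2W-\psi_3U+\psi_4V,
\]
where the $\psi_j$ are constant multiples of the Weyl scalars. Differentiation gives
\[\label{bianchi}
dV&=2\alpha\wdg V+\gamma\wdg U,\\
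dU&=2\beta\wdg V-2\gamma\wdg W,\\
dW&=-2\alpha\wdg W-\beta\wdg U,\\
dR_\gamma&=2\alpha\wdg R_\gamma-2\gamma\wdg R_\alpha,\\
dR_\alpha&=\gamma\wdg R_\beta-\beta\wdg R_\gamma,\\
dR_\beta&=2\beta\wdg R_\alpha-2\alpha\wdg R_\beta .
\]
In types II, D and III the identity for $dR_\gamma$ implies $\gamma\wdg V=0$, so
\[
\gamma=\rho\,w+\tau k .
\]
The rays diverge when $\rho\neq0$.

Suppose that a second coframe has $V'\propto V$ and $U'=sU$ modulo $V$. Then $k'\propto k$, and after a null rotation $w'\propto w$. The $w\wdg\wb$ component of $U'$ shows that $s=\kappa^2>0$. The real form $k'\wdg n'-s\,k\wdg n$ is a multiple of $V$, so it vanishes. After a boost and a spin we therefore have
\[\label{pair}
(k',w',n')=\kappa\,(k,\,w,\,n+Hk),\qquad H\ \text{real}.
\]

Assume also that $\gamma'=\gamma$, and write $\delta\alpha=\alpha'-\alpha$ and $\delta\beta=\beta'-\beta$. We compare \eqref{struct} for the two coframes. The first equation gives $d\ln\kappa=\delta\alpha+\delta\bar\alpha+xk$ with $x$ real. The second becomes
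\[
2\,\delta\bar\alpha\wdg w+(x+H\rho)\,k\wdg w=\delta\bar\beta\wdg k .
\]
Thus $\delta\bar\alpha$ is a combination of $w$ and $k$. The $n\wdg w$ component of the third equation removes the $w$ term, leaving
\[\label{diff}
\delta\alpha=bk,\qquad \delta\beta=-(2b+x+H\bar\rho)\,\wb+\bar Ck .
\]
The $w\wdg\wb$ and $k\wdg\wb$ components of the third equation give
\[\label{bC}
b-\bar b&=H(\rho-\bar\rho),\\
C&=H\tau-\big[dH+2H(\alpha+\bar\alpha)\big]_{\wb},
\]
where the subscript denotes the $\wb$ component. From \eqref{curv},
\[\label{dcurv}
R'_\gamma-R_\gamma&=-2b\rho\,V,\\
R'_\alpha-R_\alpha&=d(bk)-\gamma\wdg\delta\beta .
\]

Now let $g$ have type III and let $g'$ be a strict dual. Then $R'_\gamma=0$, so the primed curvature has the form \eqref{curv} with $\psi_2'=0$. Comparing $R_\alpha$ and $R_\beta$ shows that \eqref{pair} applies. The relation $R'_\alpha=cR_\alpha$ survives the change of primed frame, and it implies $R'_\beta=cR_\beta$ modulo $V$. Since $dR_\alpha=\gamma\wdg R_\beta$ and $R_\beta$ is non-degenerate, $\gamma'=\gamma$. Equations \eqref{dcurv} become
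\[\label{III}
b\rho=0,\qquad d(bk)-\gamma\wdg\delta\beta=(c-1)\psi_3V .
\]

Suppose that $\rho\neq0$. Then $b=0$, and \eqref{III} gives
\[
x+H\bar\rho=0,\qquad \rho\,\bar C=(c-1)\psi_3 .
\]
If $\rho$ is not real, then $H=0$ by \eqref{bC}, so $C=0$. If $\rho$ is real, then $H=-x/\rho$. The closure of $xk=d\ln\kappa$ and the equation $R_\gamma=0$ give, respectively,
\[
\big[dx+x(\alpha+\bar\alpha)\big]_{\wb}=\tau x,\quad
\big[d\rho-\rho(\alpha+\bar\alpha)\big]_{\wb}=0 .
\]
Substitution in \eqref{bC} again yields $C=0$. In both cases $c=1$.

Suppose that $\rho=0$. Then $b$ is real, and \eqref{III} reads
\[
d(bk)+\tau(2b+x)\,k\wdg\wb=(c-1)\psi_3\,k\wdg w .
\]
As $d(bk)$ is real, $(c-1)\psi_3=-(2b+x)\bar\tau$. For $c\neq1$ this requires $\tau\neq0$, and it fixes the argument of $c-1$ modulo $\pi$. At most one point $c\neq1$ of the unit circle has that property.

\section{Appendix B}\label{appB}

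Here we prove Theorem \ref{principal} in types II and D. Choose the coframe with $\psi_3=0$ and write $\psi=\psi_2$. The distinguished eigenbivectors are $U$ and $V$ in type II, and $U$ alone in type D. The identities \eqref{bianchi} give
\[\label{closed}
d\psi\wdg V=-3\psi\,\gamma\wdg U,\qquad d(\psi^{2/3}U)=0 .
\]

\emph{Type II, necessity.} A principal dual satisfies \eqref{pair} and $\psi'=c\psi$. By \eqref{closed}, $\kappa$ is constant and $\gamma'=\gamma$. Consider $\hat g=\kappa^{-2}g'=g-2Hk^2$, which has $\hat\psi=\kappa^2c\,\psi$. For this metric $x=-b-\bar b$, so $\delta\beta=-H\rho\,\wb+\bar Ck$. The first equation in \eqref{dcurv}, and the $w\wdg\wb$ component of the second, give
\[\label{Hsol}
(\kappa^2c-1)\psi=-2b\rho,\qquad H\rho^2=b(\rho+\bar\rho).
\]
In particular $\rho\neq0$, because $c\neq1$.

We can now use the standard form of diverging algebraically special vacuum metrics \cite{Exact},
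\[\label{std}
g&=\frac{2|z|^2|d\zeta|^2}{P^2}-2k\,(dq+Bd\zeta+\bar Bd\zb+H_0k),\\
k&=du+Ld\zeta+\bar Ld\zb,\qquad \partial=\partial_\zeta-L\partial_u,\\
z&=q+ip=-1/\rho,\qquad 2ip=P^2(\bar\partial L-\partial\bar L),\\
B&=-zL_u+i\partial p,\\
H_0&=K/2-q(\ln P)_u-(mq+\ell p)/|z|^2 .
\]
Here $L$, $P$ and $m$ are functions of $(u,\zeta,\zb)$. The functions $K$ and $\ell$, and a further function $I$, are determined by $L$ and $P$. With $\mu=m+i\ell$, the remaining field equations are
\[\label{fe}
\partial\mu&=3L_u\mu,\\
(P^{-3}\mu)_u&=P(\partial-2L_u+2\partial\ln P)\,\partial I .
\]
In the coframe displayed in \eqref{std}, the Weyl scalars are rational in $q$, with
\[\label{peel}
\Psi_2&=-\mu/z^3,\\
\Psi_3&=-P^3\partial I/z^2+O(z^{-3}),\\
\Psi_4&=-P^2I_u/z+O(z^{-2}).
\]
When $L_u=P_u=0$, one has $K=2P^2(\ln P)_{\zeta\zb}$ and $I=P_{\zb\zb}/P$, and $\ell$ is given by \eqref{peq}.

By \eqref{Hsol}, $H$ is $q/|z|^2$ times a real function independent of $q$. So $\hat g$ has the form \eqref{std} with the same $L$ and $P$, and with $m$ replaced by some $\hat m$. Comparing $\Psi_2$ gives \eqref{shift}. Thus $(\kappa^2c-1)\mu$ is real, and $\mu$ has constant phase.

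A change of coordinate $u\to u'(u,\zeta,\zb)$ divides $\mu$ by $(\partial_uu')^3$, so we can make $\mu$ constant. The first equation in \eqref{fe} then gives $L_u=0$. The second holds for both $\mu$ and $\kappa^2c\mu$, with the same right side, so $P_u=0$.

The eigenbivector $U$ differs from the corresponding form of the coframe \eqref{std} by a fixed multiple of $(\Psi_3/\Psi_2)V$. Both forms are common to $g$ and $\hat g$, so the ratio $\Psi_3/\Psi_2$ is common too. Its leading term in \eqref{peel} forces $\partial I=0$. Since $2P^2\partial I=K_{\zb}$, the function $K$ is constant, and \eqref{std} reduces to \eqref{family}. Finally, $\ell=0$ in \eqref{shift} would make $c$ real. Hence $\ell\,\im(c\mu)>0$.

\emph{Type II, sufficiency.} For the metric \eqref{family}, take the coframe
\[
k,\quad n=dq+\tilde Hk,\quad w=\frac zP\Big(d\zb-\frac{iP^2p_\zeta}{|z|^2}k\Big).
\]
It differs from that of \eqref{std} by a null rotation of order $1/q$. Neither $V$ nor
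\[\label{Uform}
U=k\wdg dz-i|z|^2\omega=z^2\big[d(k/z)-i\omega\big]
\]
depends on $m$. The eigenbivector has the form $U+\xi V$, and $\xi$ is bounded for large $q$ by \eqref{peel}. Both $z^{-2}U$ and $z^{-2}(U+\xi V)$ are closed, by \eqref{Uform} and \eqref{closed}. Therefore $\xi/z$ is independent of $q$, and $\xi=0$. So $\psi_3=0$ in this coframe.

Next, the identity for $dV$ gives $\alpha(\partial_q)=0$. The $w\wdg k$ component of $d\wb$ gives $\beta_w=i(P^2p_{\zb})_{\zb}/z^2$. Wedging the identity for $dR_\beta$ with $\wb$ yields $\partial_q(z\psi_4)=-3z\psi\beta_w$. As $z\psi_4\to0$ by \eqref{peel}, we obtain
\[
\psi_4=i\psi\,(P^2p_{\zb})_{\zb}/z .
\]
This proves the stated criterion for type D, and shows that the Petrov type does not depend on $m$. With the choice \eqref{shift}, the new metric has Weyl scalar $c\Psi_2$ and the same eigenbivector directions. A boost and a spin then arrange $\psi_4'=c\psi_4$, so it is a principal dual.

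\emph{Type D.} If $\Psi_2$ is real, any frame dual has a Weyl scalar of constant non-real phase. No type D vacuum has this property \cite{FS}.

If $\Psi_2$ is not real, the classification of type D vacua \cite{Kinnersley,DKM,GP} leaves two cases. The first is the Pleba\'nski-Demia\'nski metric, written so as to include null orbits:
\[
g&=\frac1{\Omega^2}\Big[\frac{Xj^2-Yk^2}{|z|^2}-2k\,dq+\frac{|z|^2}{X}dp^2\Big],\\
k&=du-p^2dv,\qquad j=du+q^2dv,\\
X&=e_0(1-\varepsilon p^4)+2\ell p-e_2p^2+2\varepsilon mp^3,\\
Y&=e_0(1-\varepsilon q^4)-2mq+e_2q^2-2\varepsilon\ell q^3 .
\]
Here $z=q+ip$, $\Omega=1-\varepsilon pq$ and $\varepsilon\in\{0,1\}$, and the signature is Lorentzian where $X>0$. One has
\[
\Psi_2=-\mu\,\Omega^3/z^3,\quad U=\Omega^{-2}(k\wdg dq+i\,j\wdg dp).
\]
Replace $\mu$ by $c\mu$, and choose new constants $e_0,e_2$ so that $X>0$ at the given point. This is possible because $1-\varepsilon p^4$ and $p^2$ have no common zero. The result is a principal dual.

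The second case consists of the NUT metrics and their non-diverging counterparts. For both, $\Psi_2=-\mu/(q+ip)^3$ with constants $\mu$ and $p\neq0$. Also $U$ is a constant multiple of $k\wdg dq-i|z|^2\omega$, where $\omega$ is an area form on a surface and $dk=-2p\,\omega$. Take the metric \eqref{family} with the same constant $p$, with complex mass $c\mu$, and with $K=\im(c\mu)/p$. Any two area forms are locally equivalent, so we can identify the two forms $\omega$. A shift of $u$ then identifies the two forms $k$. By \eqref{Uform} this is a principal dual. For a non-diverging metric it exchanges the timelike and spacelike principal planes.

\section{Appendix C}\label{appC}

Here we prove the lemma. The Weyl matrix of a stationary vacuum is \cite{Perjes,Simon}
\[
\Psi=\tfrac12\Big[DD\mE+\frac{D\mE\otimes D\mE}{2f}\Big]^{\rm TF},
\]
viewed as an endomorphism by means of $h$, where TF denotes the trace-free part. Put $z=Z+\mu$, so that $\mE=1-2\mu/z$ and $f=\mN/|z|^2$. Then
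\[\label{weyl}
\Psi&=-\frac{3\mu}{z^3}\Big[DZ\otimes DZ-\frac z3\,T\Big]^{\rm TF},\\
T&=\Big[DDZ+\frac{\bar Z}{\mN}DZ\otimes DZ\Big]^{\rm TF}.
\]
For Kerr, $G=1$ and $DDZ=(\bar Z/\mN)(h-DZ\otimes DZ)$. Hence $T=0$ and $J=0$ for Kerr-Taub-NUT. Conversely, $T=0$ implies that the Simon tensor vanishes, and then $(h,Z)$ are the data of Kerr \cite{Simon}.

\emph{Parity.} Let $\Omega=1/\mN$. By \cite{BeigSimon}, the metric $\Omega^2h$ and the functions $\Omega$ and $\bar Z/\sqrt{\mN}$ extend analytically to a point at infinity. In normal coordinates $\tilde x$ at that point, $\Omega/|\tilde x|^2$ is analytic and equals $1$ at the origin (\cite{Dain}, Lemma 2.4). It has no linear term, because the trace-free Hessian of $\Omega$ is $O(|\tilde x|^2)$ (\cite{Dain}, eq.~(21)).

Set $x=\tilde x/|\tilde x|^2$. Call a convergent series $\sum_jr^{-j}f_j(\xh)$ \emph{regular} if each $f_j$ is a polynomial of parity $(-1)^j$. Regularity is preserved by products and by $\partial/\partial x^i$. The facts just quoted show that $h_{ij}$ and $Z/r$ are regular, and that
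\[
h=\delta+O(r^{-2}),\qquad Z=r+i\,\vec a\cdot\xh+O(r^{-1}).
\]
The vector $\vec a$ is real because $|Z|^2=r^2+O(1)$. It follows that $G=1+O(r^{-2})$, and that $G$ and $T_{ij}/r$ are regular.

Let $T_\parallel=T(DZ,DZ)/G$, and let $T_\perp$ be the projection of $T$ onto the complex plane orthogonal to $DZ$. The discriminant
\[
\mD=2\operatorname{tr}T_\perp^2-(\operatorname{tr}T_\perp)^2
\]
is regular as well.

\emph{The leading term.} We compare $(h,Z)$ with the Kerr data $(h_{\rm K},Z_{\rm K})$ that have the same $|\mu|$ and $\vec a$. The estimates
\[\label{ind}
h-h_{\rm K}=O(r^{-j}),\qquad Z-Z_{\rm K}=O(r^{1-j})
\]
hold for $j=2$. Suppose that they hold for some $j\geq2$.

The right sides of the Ricci equations in \eqref{ernst} differ by $O(r^{-j-4})$. So the part of $h-h_{\rm K}$ that is homogeneous of degree $-j$ has zero linearized Ricci tensor. In three dimensions it is then pure gauge on the simply connected domain $\mathbb{R}^3\setminus\{0\}$. Since $1-j\neq0,1$, the gauge vector can be taken homogeneous of degree $1-j$. This change of coordinates preserves the estimate for $Z$, and improves the other to $h-h_{\rm K}=O(r^{-j-1})$.

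The first equation in \eqref{ernst} is equivalent to
\[
D^2(1/Z)=-2|\mu|^2G/(\mN Z^3).
\]
It shows that the leading term of $1/Z-1/Z_{\rm K}$ is harmonic. Thus
\[
1/Z-1/Z_{\rm K}=\mY_j(\xh)\,r^{-j-1}+O(r^{-j-2}),
\]
where $\mY_j$ is a complex spherical harmonic of degree $j$. If $\mY_j=0$, then \eqref{ind} holds for $j+1$.

If this continues forever, $T$ decays faster than any power. Its convergent expansion then vanishes, and the end is Kerr-Taub-NUT. Otherwise let $\mY=\mY_\nu$ be the first non-zero harmonic. Linearizing \eqref{weyl} about $Z=r$ gives
\[
T=-\frac1r\big[\partial\partial(r^{2-\nu}\mY)\big]^{\rm TF}+O(r^{-\nu-2}).
\]
The changes of coordinates were $O(r^{-1})$, so they do not affect this leading term. The trace-free part of $T_\perp$ is, at leading order, $-r^{-\nu-1}$ times the trace-free Hessian of $\mY$ on the unit sphere. Therefore
\[\label{Dexp}
\mD&=r^{-2\nu-2}\left[J_0+J_1/r+O(r^{-2})\right],\\
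J_0&\propto\eth^2\mY\;\bar\eth^2\mY .
\]
The operators $\eth^2$ and $\bar\eth^2$ are injective on harmonics of degree $\nu\geq2$. Both factors are real-analytic, so $J_0\not\equiv0$. Since $\mD$ is regular, $J_0$ is even and $J_1$ is odd. In the axisymmetric case $\mY\propto P_\nu(y)$, which gives the stated form of $J_0$.

\emph{The eigenvalues.} In \eqref{weyl}, the term $zT=O(r^{-\nu})$ is a small perturbation of $DZ\otimes DZ$. Block diagonalization gives
\[
\lambda_1&=-\frac{2\mu}{z^3}\Big[G-\frac z2T_\parallel+O(r^{-2\nu})\Big],\\
(\lambda_2-\lambda_3)^2&=\frac{\mu^2}{z^6}\Big[z^2\mD+O(r^{-3\nu})\Big].
\]
The first line implies
\[
S=\mu+Z\big(G-\tfrac12ZT_\parallel\big)^{-1/3}+O(r^{-2}).
\]
The second term is $r$ times a regular series, which proves \eqref{Sexp}. Since $S=z(1+O(r^{-2}))$ and $3\nu\geq2\nu+2$, the second line implies $J=\mD+O(r^{-2\nu-4})$. Together with \eqref{Dexp}, this proves \eqref{Jexp}.

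\end{document}
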